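# Retrieval States and Chaotic Size Dependence in the Finite Range Hopfield Model

Claude

*Autonomous unpublished manuscript*

*AMS 2020 Mathematics Subject Classification*: Primary 82B44, secondary 60K35, 82B26.
*Key words*: Hopfield model, Kac interaction, phase transition, spin glass, chaotic pairs.

**Abstract.** We study the Hopfield model on $\mathbb Z^d$ with an interaction of large but finite range $R$ and $M$ random patterns. The number $M$ may be as large as a small constant times $R^d$, and a weak Gaussian noise may be added to the couplings. For $d\ge3$ and every temperature below the mean field critical one, we show that almost surely there are at least $2M$ extremal Gibbs measures, one pair for each pattern. In the presence of noise, a large torus selects a single pair with high probability, and every pair is selected by infinitely many tori. With noise and $M\geq 2$, no such states exist in $d\le2$.

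## 1 Introduction

The Hopfield model [PF1, H] stores $M$ random patterns in the couplings of an Ising system. Its mean field version is well understood when $M$ is a small multiple of the number of spins. Newman [N] proved that each pattern is then surrounded by an energy barrier. Bovier, Gayrard & Picco [BGP1] showed that for inverse temperature $\beta>1$ the Gibbs measure splits into $2M$ pieces, one near each pattern and one near its negative; see also [T2].

Much less is known when the interaction has a finite range $R$. For the ferromagnet, Cassandro & Presutti [CP] and Bovier & Zahradník [BZ] proved that the mean field transition survives in $d\ge2$ for large $R$. The Kac version of the Hopfield model goes back to Pastur & Figotin [PF2]. Its free energy in the limit $R\to\infty$ was studied in [BGP2], and its typical profiles in one dimension in [BGP3]. For $M\le2$ a change of variables turns it into one or two ferromagnets. For $M\ge3$ it is frustrated. To our knowledge it has remained open, in every dimension, whether the patterns then give rise to distinct infinite volume Gibbs measures at finite $R$.

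The obstacle is a hidden random field. Replacing one pattern by another in a cube of side $L$ creates a wall of cost $RL^{d-1}$. It also changes the interference from the other patterns by a random amount of order $(ML^d/R^d)^{1/2}$. The argument of Imry & Ma [IM] thus suggests that retrieval is stable only for $d\ge3$. For the random field Ising model this dichotomy was proved by Bricmont & Kupiainen [BK] and Aizenman & Wehr [AW]. Peierls arguments were later found by Cassandro, Orlandi & Picco [COP] for long range chains and by Ding & Zhuang [DZ] for $d\ge3$. The latter was extended in [CZLZ] to weak random perturbations of models with finitely many periodic ground states. The Hopfield model is not such a perturbation: its ground states are unknown, and the number of competing phases grows like $R^d$.

A second motivation comes from spin glasses. Newman & Stein [NS1, NS2] proposed that a short range spin glass may have many pairs of pure states, with the pair seen in a finite volume depending chaotically on that volume. This *chaotic pairs* behaviour is known in mean field Hopfield models [K, BEN]. The couplings considered here have finite range, finite range dependence and a gauge invariant law. We know of no earlier proof of this behaviour for couplings with these properties.

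In this paper we prove that all patterns are retrieved for $d\ge3$, every $\beta>1$ and $M\le\alpha_0R^d$. When a Gaussian noise is added to the couplings, as in [S], we also prove the chaotic selection of a pair, and the absence of retrieval for $d\le2$.

The main idea comes from [COP]. One erases a contour and, at the same time, transforms the disorder inside it by a map that preserves its law. The price is a difference of free energies which is centred, and which is estimated by martingale differences, one scale at a time. Here the map relabels the patterns and leaves the spins in place, much as [DZ] permute the fields of the Potts model. As in [DZ], the scales are organized by the coarse graining of Fisher, Fröhlich & Spencer [FFS]. Two further points need care. The fluctuation per site must be bounded uniformly in $M$. Also, the contour must be cut out without knowing the structure of the phases, which we do by choosing a good layer as in De Giorgi's slicing method.

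Our $\alpha_0$ is small and not explicit. We do not classify the Gibbs measures. The method says nothing about the Edwards–Anderson model, whose couplings are independent.

## 2 Model, notations and main results

### 2.1 The model and the main results

Let $J:\mathbb R^d\to[0,\infty)$ be even, Riemann integrable, compactly supported and bounded away from zero near the origin. Set $J_R(i)=J(i/R)/\sum_{k\in\mathbb Z^d}J(k/R)$. The disorder, with law $\mathbb P$, consists of independent vectors $\xi_i$, uniform in $\{-1,1\}^M$, and independent standard Gaussian variables $g_{ij}=g_{ji}$. The $\nu$-th pattern is $(\xi_i^\nu)_{i\in\mathbb Z^d}$. For $\lambda\ge0$ and $\sigma_i=\pm1$ the Hamiltonian is

$$H(\sigma)=-\sum_{\{i,j\},\,i\ne j}\mathcal J_{ij}\sigma_i\sigma_j,\qquad \mathcal J_{ij}=J_R(i-j)\,\xi_i\cdot\xi_j+\lambda\sqrt{J_R(i-j)}\,g_{ij}.\tag{2.1}$$

The Kac–Hopfield model is the case $\lambda=0$. For $\Lambda$ a cube or a torus, define the overlap and the mean square local overlap

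$$\mathfrak m_\Lambda^\nu=\frac1{|\Lambda|}\sum_{i\in\Lambda}\sigma_i\xi_i^\nu,\qquad Q_\Lambda^\nu=\frac1{|\Lambda|}\sum_{i\ne j\in\Lambda}J_R(i-j)\,\sigma_i\xi_i^\nu\,\sigma_j\xi_j^\nu.\tag{2.2}$$

Fix $\beta>1$, let $m_\beta>0$ solve $m=\tanh\beta m$, and fix $0<\delta<m_\beta^2/2$. The set of *labels* is $\mathcal L=\{\pm e_1,\dots,\pm e_M\}\subset\mathbb R^M$. A Gibbs measure on $\mathbb Z^d$ *retrieves* $\theta\in\mathcal L$ if, almost surely with respect to it and for every $\nu$,

$$\limsup_{\Lambda}|\mathfrak m^\nu_\Lambda-m_\beta\theta^\nu|\le\delta,\qquad\limsup_{\Lambda}\big|Q^\nu_\Lambda-m_\beta^2|\theta^\nu|\big|\le\delta,\tag{2.3}$$

along the cubes $\Lambda=[-L,L]^d$. Measures retrieving different labels are mutually singular.

**Theorem 2.1.** *Let $d\ge3$. There exist $\alpha_0,\lambda_0,R_0>0$, depending on $d,J,\beta,\delta$, such that the following holds for $R\ge R_0$, $M\le\alpha_0R^d$ and $0\le\lambda\le\lambda_0$. $\mathbb P$-almost surely, every $\theta\in\mathcal L$ is retrieved by some extremal Gibbs measure. In particular there are at least $2M$ extremal Gibbs measures.*

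We identify the torus of side $L$ with $[-L/2,L/2)^d\cap\mathbb Z^d$. The pair $\{i,i+k \bmod L\}$, with $k$ lexicographically positive, carries the variable $g_{i,i+k}$. Let $Z_L$, $\mu_L$ and $\langle\cdot\rangle_L$ be the partition function, the Gibbs measure and its expectation. We take $L\in\{2r,4r,8r,\dots\}$, where $r$ is an integer of order $R$ fixed below. We say that $L$ *selects* the pattern $\nu$ if

$$\max_{\nu'}\big|\langle Q_L^{\nu'}\rangle_L-m_\beta^2\mathbf 1_{\nu'=\nu}\big|\le\delta.\tag{2.4}$$

At most one pattern is selected, and it depends on the disorder alone.

**Theorem 2.2.** *In the setting of Theorem 2.1 let $\lambda>0$. There is $c>0$, depending on $d,J,\beta,\delta$, such that:*

*(i) $\mathbb P$-almost surely, the variance of each $Q_L^\nu$ under $\mu_L$ tends to zero.*

*(ii) For large $L$, with probability at least $1-e^{-cR^d}$ for the joint law of disorder and spins, $L$ selects a pattern $\nu$ and $\max_{\nu'}|\mathfrak m_L^{\nu'}-m_\beta\theta^{\nu'}|\le\delta$ for one of $\theta=\pm e_\nu$.*

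*(iii) $\mathbb P$-almost surely, every pattern is selected by infinitely many $L$.*

**Theorem 2.3.** *Let $d\le2$, $\lambda>0$ and $M\ge2$. For every $R$, $\mathbb P$-almost surely no Gibbs measure retrieves any label.*

The theorems are proved in Section 3, from three probabilistic estimates established in Section 4. The letters $c,C$ denote positive constants which do not depend on $R$, $M$ or $L$.

### 2.2 Geometrical description of the spin configurations

We work on a large torus. Choose $b>0$ such that $J$ is bounded away from zero on $[-2b,2b]^d$. Given an integer $q\geq 1$, put $\ell=\lfloor bR/q\rfloor$ and $r=q\ell$. Divide the torus into cubic *blocks* $B$ of side $r$, and each block into $q^d$ cubic *cells* $x$ of side $\ell$. A cell has $N=\ell^d$ sites and a block has $n=r^d$ sites.

Distances between blocks are sup distances on the lattice of blocks, and $|U|$ is the number of blocks of $U$. There is an integer $K\ge1$, depending only on $J$ and $b$, such that blocks at distance greater than $K$ do not interact. Define

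$$w(x,y)=\frac1N\sum_{i\in x,\,j\in y}J_R(i-j),\qquad m_x=\frac1N\sum_{i\in x}\sigma_i\xi_i\in\mathbb R^M.$$

The kernel $w$ is symmetric and $\sum_yw(x,y)=1$. If $x,y$ lie in blocks at distance at most one, then $w(x,y)\ge cq^{-d}$, with $c$ independent of $q$.

Let $D(m)$ be the Euclidean distance from $m$ to $m_\beta\mathcal L$, and set

$$u_B=\min_{\theta\in\mathcal L}\;q^{-d}\sum_{x\subset B}|m_x-m_\beta\theta|^2.\tag{2.5}$$

The *label* $\theta_B$ is a minimizer, with ties broken by a fixed order. Fix $0<\varepsilon<m_\beta^2/2$. A block is *$\theta$-good* if $u_B\le\varepsilon$ and $\theta_B=\theta$; the minimizer is then unique. A block is *incorrect* if $u_B>\varepsilon$ or if one of its nearest neighbours has a different label. For a set $U$ of blocks put

$$W(U)=\sum_{x\subset U}D(m_x)^2+\sum_{x,y\subset U}w(x,y)|m_x-m_y|^2.$$

**Lemma 2.4.** *There is $c_0>0$, independent of $q$, such that if $U$ contains a set $\mathcal C$ of incorrect blocks and all their neighbours, then*

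$$W(U)\ge c_0q^d\Big(|\mathcal C|+\sum_{B\in U}u_B\Big).\tag{2.6}$$

*Proof.* In (2.5) try the label closest to $m_y/m_\beta$, and average over $y\subset B$. This gives

$$q^du_B\le2q^{-d}\sum_{x,y\subset B}|m_x-m_y|^2+2\sum_{y\subset B}D(m_y)^2\le C\,W(\{B\}).$$

If $B,B'$ are neighbours with different labels, then

$$2m_\beta^2\le3\Big(u_B+u_{B'}+q^{-2d}\sum_{x\subset B,\,y\subset B'}|m_x-m_y|^2\Big)\le Cq^{-d}\,W(\{B,B'\}).$$

Summing these bounds uses each term of $W(U)$ a bounded number of times. ∎

**Contours.** Fix an integer $\rho\ge1$. Split the $\rho$-neighbourhood of the set of incorrect blocks into components, for nearest neighbour connectivity. A component is *small* if it fits in a box whose sides are at most half the side of the torus. Each small component is called a *support*. The union of all the other components, if nonempty, is one more support, called *large*.

The *core* $\mathcal C$ of a support $S$ is the set of its incorrect blocks, so $S$ is the $\rho$-neighbourhood of $\mathcal C$. A support is *near* $B$ if it is large, or if it is small and its bounding box contains $B$.

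**Lemma 2.5.** *Let $S$ be a support with core $\mathcal C$.*

*(i) There is a map $\Theta$ from the blocks to $\mathcal L$, equal to $\theta_B$ on $S$, which differs at two neighbouring blocks only if both belong to $\mathcal C$.*

*(ii) If $S$ is near $B$, some nearest neighbour path from $B$ of length at most $C_1|\mathcal C|$ visits all of $\mathcal C$. Here $C_1$ depends only on $d$ and $\rho$.*

*(iii) If no support is near $B$ or near $B'$, these two blocks are $\theta$-good for the same $\theta$.*

*Proof.* Regard the labels as the generators of a free abelian group, and write $\chi(B)$ for $\theta_B$ as an element of this group.

Let $S$ be small, and lift it to $\mathbb Z^d$. Consider the 1-form equal to the gradient of $\chi$ on edges with both ends in $S$, and to zero elsewhere. An edge where it is nonzero has both ends in $\mathcal C$, so every plaquette containing that edge lies in $S$. The form is therefore closed, and it is the gradient of a function $\Theta^S$. Since $S$ is connected, we can normalize $\Theta^S=\chi$ on $S$. This function is constant along any shortest path to $S$, so its values are labels. Outside the bounding box of $S$ it takes a single value $\theta^S$, so it descends to the torus.

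Now put

$$\Theta^*=\chi-\sum_{S\text{ small}}(\Theta^S-\theta^S).$$

Its gradient equals that of $\chi$ inside the large support and vanishes elsewhere. A component which is not small leaves the bounding box of each small $S$, and $\Theta^S$ is constant on it. Hence $\Theta^*=\chi$ on the large support, and the values of $\Theta^*$ are again labels. This proves (i).

Under the assumption of (iii), $\Theta^*$ is constant and equals $\chi$ at $B$ and $B'$. Neither block is incorrect, so (iii) follows.

For (ii), recall that $|S|\le(2\rho+1)^d|\mathcal C|$ and that a connected set can be toured in twice its cardinality. A small support near $B$ is reached from $B$ in at most $d|S|$ steps. Each component of the large support has at least $L/2r$ blocks and is reached from anywhere in at most $dL/r$ steps. ∎

The pair $\Gamma=(\mathcal C,\Theta)$ is called a *contour* of $\sigma$. Let $\mathcal G_s(B)$ be the deterministic set of all pairs $(\mathcal C,\Theta)$ such that $|\mathcal C|=s$, $\Theta$ jumps only between blocks of $\mathcal C$, and a path as in (ii) exists. Such a $\Theta$ is determined by its values on $\mathcal C$. Counting paths, subsets and labels gives

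$$|\mathcal G_s(B)|\le(CM)^s.\tag{2.7}$$

## 3 Proof of the theorems

Theorems 2.1 and 2.2 rest on the following Peierls estimate.

**Proposition 3.1.** *Let $d\ge3$. For every large enough $q$ there exist $\alpha_0,\lambda_0,R_0,c>0$ such that, for $R\ge R_0$, $M\le\alpha_0R^d$, $\lambda\le\lambda_0$, all large $L$ and all blocks $B,B'$,*

$$\mathbb E\,\mu_L\big(B\text{ and }B'\text{ are }\theta\text{-good for the same }\theta\big)\ge1-e^{-cn}.\tag{3.1}$$

We first state the three estimates that enter the proof.

The first concerns one cell. Let $\xi_x$ be the $N\times M$ matrix with rows $\xi_i$, $i\in x$, and let $\kappa_x=\|\xi_x\|^2/N\geq 1$, with the operator norm. Note that $|m_x|^2\le\kappa_x$. Put $\psi(t)=\log(2\cosh\beta t)-\beta t^2/2$ and $p_\beta=\max\psi=\psi(m_\beta)$. Given $a>0$, let $\eta_x\ge0$ be the smallest number such that

$$\sum_{\sigma_x}e^{\frac{\beta N}2|m_x|^2+aND(m_x)^2}\le e^{N(p_\beta+\eta_x)},\tag{3.2}$$

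$$\sum_{\sigma_x}e^{\frac{\beta N}2|m_x|^2-\beta N|m_x-m_\beta\theta|^2}\ge e^{N(p_\beta-\eta_x)}\quad\text{for all }\theta\in\mathcal L,\tag{3.3}$$

where the sums run over the spins in $x$. A signed permutation of the patterns in $x$ does not change $\eta_x$.

**Lemma 3.2.** *There are $a=a(\beta)\in(0,\beta/4]$ and an absolute constant $C_0$ with the following property. For each $\eta>0$ there is $c>0$ such that, if $M/N$ is small enough and $N$ is large enough, then for every set $V$ of cells*

$$\mathbb P\Big[\sum_{x\in V}\eta_x>\eta|V|\Big]\le e^{-cN|V|},\qquad\mathbb P\Big[\sum_{x\in V}\kappa_x>C_0|V|\Big]\le e^{-N|V|}.$$

The second estimate allows us to replace $J_R$ by $w$. For $i\in x$, $j\in y$ put

$$E_{ij}=J_R(i-j)\mathbf 1_{i\ne j}-w(x,y)/N,\qquad\omega=\max_i\sum_j|E_{ij}|.$$

By Riemann integrability, $\omega\to0$ as $R\to\infty$ and then $q\to\infty$. For a set $U$ of blocks let $H_U$ be the sum of the terms of (2.1) that involve a site of $U$. Write $\sum'$ for a sum over ordered pairs with at least one member in $U$, and define $\mathcal R_U$ by $-H_U=\frac N2\sum'w(x,y)\,m_x\cdot m_y+\mathcal R_U$. Completing the square,

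$$-H_U=\frac N2\sum_{x\subset U}|m_x|^2-\frac N4{\sum}'w(x,y)|m_x-m_y|^2+G_U+\mathcal R_U,\tag{3.4}$$

where $G_U=\frac N2\sum_{y\not\subset U}|m_y|^2\sum_{x\subset U}w(x,y)$.

**Lemma 3.3.** *Let $\eta>0$. If $q$ and then $R$ are large, and $M/R^d$ and $\lambda$ are small, then for every $U$*

$$\mathbb P\big[\max_\sigma|\mathcal R_U|>\eta n|U|\big]\le e^{-n|U|}.$$

The third estimate controls the hidden random field. For each $\theta\in\mathcal L$ fix a signed permutation matrix $\tau_\theta$ with $\tau_\theta\theta=e_1$. Given a map $\Theta$ from blocks to labels, set

$$(\tau_\Theta\xi)_i=\tau_{\Theta(B)}\xi_i\qquad\text{for }i\in B.$$

The variables $g_{ij}$ are left unchanged. This transformation preserves $\mathbb P$, and it preserves $\mathcal J_{ij}$ whenever $\Theta$ takes the same value at $i$ and $j$. Write $F(\xi)=\log Z_L$.

**Lemma 3.4.** *Let $d\ge3$ and $c_*>0$. There is $c>0$ such that for $R$ large, $M\le N$ and every $B$,*

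$$\mathbb P\big[\exists s\ge1,\ (\mathcal C,\Theta)\in\mathcal G_s(B):\ F(\tau_\Theta\xi)-F(\xi)>c_*ns\big]\le e^{-cn}.$$

**Proof of Proposition 3.1.** Put $c_1=ac_0$ and $\gamma=c_1/(2\beta)$. Choose an integer $k$, and then $\rho$ and $\eta$, so that

$$(1+\gamma)^k>(2C_0+3)\big(2K(k+1)+1\big)^d,\qquad\rho=K(k+1),\qquad2(\beta+1)\eta(2\rho+1)^d=\frac{c_1}4.\tag{3.5}$$

None of these depends on $q$. We can therefore take $q$ large, and then $\alpha_0,\lambda_0$ small and $R_0$ large, so that Lemmas 3.2 and 3.3 apply with this $\eta$.

Fix $\Gamma=(\mathcal C,\Theta)\in\mathcal G_s(B)$. Let $U_t$ be the $Kt$-neighbourhood of $\mathcal C$ for $1\le t\le k+1$, and let $S=U_{k+1}$. Let $\mathcal A(\Gamma)$ be the event that

$$\sum_{x\subset S}\kappa_x\le C_0q^d|S|,\qquad\sum_{x\subset S}\eta_x\le\eta q^d|S|,\qquad\max_{t\le k}\max_\sigma|\mathcal R_{U_t}|\le\eta n|S|,$$

where the last bound is required both for $\xi$ and for $\tau_\Theta\xi$. Then $\mathbb P[\mathcal A(\Gamma)^c]\le Ce^{-cns}$. We claim that on $\mathcal A(\Gamma)$

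$$\mu_L(\Gamma\text{ is a contour of }\sigma)\le k\,e^{-c_1ns/4}\,e^{F(\tau_\Theta\xi)-F(\xi)}.\tag{3.6}$$

*Choice of a layer.* Let $\sigma$ have the contour $\Gamma$, and put $\mathcal E_t=s+\sum_{B'\in U_t}u_{B'}$. Since $u_{B'}\le q^{-d}\sum_{x\subset B'}(2\kappa_x+2)$, we have

$$s\le\mathcal E_1\le\mathcal E_{k+1}\le(2C_0+3)(2\rho+1)^ds.$$

By (3.5) there is $t\le k$ such that

$$Y:=\mathcal E_{t+1}-\mathcal E_t\le\gamma\,\mathcal E_t.\tag{3.7}$$

Fix $t$ and write $U=U_t$. Fix also the spins outside $U$, among those that extend to a configuration with contour $\Gamma$ satisfying (3.7). They determine $G_U$ and $Y$.

*The weight with the contour.* For every such extension, (2.6) and (3.7) give

$$aNW(U)\ge c_1n\mathcal E_t\ge c_1n\Big(\frac s2+\frac Y{2\gamma}\Big)=\frac{c_1ns}2+\beta nY.$$

In (3.4) drop the gradient terms that join $U$ to its complement. Then use $a\le\beta/4$, and (3.2) in each cell. Summing over the extensions, we obtain

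$$\sum e^{-\beta H_U(\sigma;\xi)}\le\exp\Big\{\beta G_U+p_\beta n|U|+(\beta+1)\eta n|S|-\frac{c_1ns}2-\beta nY\Big\}.\tag{3.8}$$

*The weight after relabelling.* Keep the same spins outside $U$, replace $\xi$ by $\tau_\Theta\xi$, and call the new overlaps $m'_x$. The term $G_U$ does not change, because $|m'_y|=|m_y|$. We have

$$\frac14{\sum}'w(x,y)|m'_x-m'_y|^2\le\sum_{x\subset U}|m'_x-m_\beta e_1|^2+\sum_{x\subset U_{t+1}\setminus U}|m'_x-m_\beta e_1|^2.$$

On $U_{t+1}\setminus U$ the map $\Theta$ equals the label, and $\tau_\Theta$ sends this label to $e_1$. So the last sum equals $q^dY$. Summing now over all spins in $U$ and using (3.3),

$$\sum e^{-\beta H_U(\sigma;\tau_\Theta\xi)}\ge\exp\big\{\beta G_U+p_\beta n|U|-(\beta+1)\eta n|S|-\beta nY\big\}.\tag{3.9}$$

By (3.5), the left side of (3.8) is at most $e^{-c_1ns/4}$ times the left side of (3.9).

Two interacting blocks outside $U$ are at distance at most $K$ from each other and more than $K$ from $\mathcal C$. They are therefore joined by a path avoiding $\mathcal C$, and $\Theta$ takes the same value on both. Hence $H-H_U$ is the same for $\xi$ and for $\tau_\Theta\xi$. Summing over the spins outside $U$ and over $t$ proves (3.6).

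Apply Lemma 3.4 with $c_*=c_1/8$, and use (2.7). The expected $\mu_L$-probability that some support is near $B$ is at most

$$e^{-cn}+\sum_{s\ge1}(CM)^s\big(Ce^{-cns}+ke^{-c_1ns/8}\big).$$

Since $M\le n$, this is at most $e^{-c'n}$ for large $R$. Lemma 2.5(iii) concludes the proof. ∎

We pass from blocks to overlaps as follows. Suppose a proportion at least $1-f$ of the blocks of $\Lambda$ is $\theta$-good. Then the average of $|m_x^\nu-m_\beta\theta^\nu|$ over the cells is at most $\sqrt\varepsilon+2f$. Also $Q^\nu_\Lambda$ differs from the average of $\sum_yw(x,y)m_x^\nu m_y^\nu$ by at most $\omega$. Up to boundary terms that vanish as $\Lambda$ grows,

$$\max\Big\{|\mathfrak m^\nu_\Lambda-m_\beta\theta^\nu|,\ \big|Q^\nu_\Lambda-m_\beta^2|\theta^\nu|\big|\Big\}\le\omega+2\sqrt\varepsilon+4f.\tag{3.10}$$

We take $\varepsilon=(\delta/16)^2$, and $q$ and $R_0$ so large that the right side is at most $\delta/4$ for $f\le e^{-cn/2}$, with $c$ as in (3.1).

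**Proof of Theorem 2.1.** Let $\mathbf P$ be a subsequential limit of the joint laws of disorder and spins on the tori. It is invariant under translations by blocks and under global signed permutations of the patterns, and its disorder marginal is $\mathbb P$. The DLR equations are identities between expectations of bounded continuous local functions, so they pass to the limit. Thus the conditional law of $\sigma$ given the disorder is almost surely a Gibbs measure.

By the ergodic theorem, the density $\varrho_\theta$ of $\theta$-good blocks exists $\mathbf P$-almost surely. Averaging (3.1) over $B$ and $B'$ gives $\mathbf E\sum_\theta\varrho_\theta^2\ge1-e^{-cn}$. Since $\sum_\theta\varrho_\theta^2\le\max_\theta\varrho_\theta$, the event $T_\theta=\{\varrho_\theta\ge1-e^{-cn}\}$ has positive probability for some $\theta$. By symmetry this holds for every $\theta$.

The conditional probability of $T_\theta$ given the disorder is invariant under translations by blocks. By ergodicity of $\mathbb P$ it is almost surely a positive constant. For fixed disorder, $T_\theta$ is a tail event of the spins. The extremal decomposition [G, Chapter 7] then yields an extremal Gibbs measure carried by $T_\theta$. By (3.10) it retrieves $\theta$. ∎

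**Proof of Theorem 2.2.** For (i) we integrate by parts in the Gaussian variables, in the spirit of [C]. Fix $\xi$ and let $v_{ij}=\sqrt{J_R(i-j)}\,\xi_i^\nu\xi_j^\nu$, indexed by unordered pairs, so that $|v|^2\le L^d$. Differentiating $F$ with respect to $g$ in the direction $v$,

$$\partial_vF=\tfrac12\beta\lambda L^d\langle Q_L^\nu\rangle_L,\qquad\partial_v^2F=\big(\tfrac12\beta\lambda L^d\big)^2\,\mathrm{Var}_{\mu_L}(Q_L^\nu).$$

Now $\mathbb E\,\partial_v^2F=\mathbb E[(v\cdot g)\,\partial_vF]$ and $|Q_L^\nu|\le1$. Hence

$$\mathbb E\,\mathrm{Var}_{\mu_L}(Q_L^\nu)\le\frac2{\beta\lambda L^{d/2}}.\tag{3.11}$$

This is summable along our sequence of tori, which proves (i).

Average (3.1) over $B,B'$ and apply Markov's inequality. With joint probability at least $1-e^{-cn/2}$, there is $\theta$ such that a proportion at least $1-e^{-cn/2}$ of the blocks is $\theta$-good. By (3.11), with joint probability tending to one, all the $Q_L^{\nu'}$ are within $\delta/4$ of their thermal averages. On the intersection of these events, (3.10) shows that (2.4) holds with $\delta/2$ in place of $\delta$, for the pattern $\nu$ with $\theta=\pm e_\nu$. It also gives the bound on the overlaps. This proves (ii).

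Let $X^\nu$ be the lower limit, as $L\to\infty$, of the left side of (2.4). By the preceding paragraph, symmetry between the patterns and Fatou's lemma, $\mathbb P[X^\nu\le\delta/2]>0$ for every $\nu$.

Changing finitely many disorder variables multiplies $\mu_L$ by a density bounded above and below uniformly in $L$, and changes $Q_L^{\nu'}$ by $O(L^{-d})$. So the event in (i) is invariant under such changes. On that event the thermal averages change by $o(1)$, and $X^\nu$ is invariant too. Kolmogorov's zero–one law gives $X^\nu\le\delta/2$ almost surely, and (iii) follows. ∎

**Proof of Theorem 2.3.** This is a form of the argument of [AW], and here constants may depend on $R$ and $M$. The set of disorders for which a given label is retrieved is analytic, hence measurable. It is invariant under changes of finitely many variables, so its probability is zero or one. By symmetry this probability does not depend on the label. Suppose it is one.

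Let $\Lambda=[-L,L]^d$, and let $v$ be as above, for $\nu=1$ and pairs inside $\Lambda$. Let $F_{\bar\sigma}(t)$ be the logarithm of the partition function in $\Lambda$, with boundary condition $\bar\sigma$ and with $g$ replaced by $g+tv$. It is convex in $t$, with derivative $\frac12\beta\lambda|\Lambda|\langle Q^1_\Lambda\rangle_{\bar\sigma,t}$. For two boundary conditions these functions differ by at most $\Delta=2\beta\sum_{i\in\Lambda,j\notin\Lambda}|\mathcal J_{ij}|$. Convexity therefore gives, for all $\bar\sigma,\bar\sigma'$ and $t>0$,

$$\langle Q_\Lambda^1\rangle_{\bar\sigma',t}\ge\langle Q_\Lambda^1\rangle_{\bar\sigma,0}-\frac{4\Delta}{\beta\lambda t|\Lambda|}.\tag{3.12}$$

Put $\zeta=(m_\beta^2-2\delta)/4>0$. With probability tending to one, $\Delta\le CL^{d-1}$. Take $t=A/L$, with $A$ so large that the last term in (3.12) is then at most $\zeta$.

Since $e_1$ and $e_2$ are retrieved, the DLR equations show that with probability tending to one

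$$\max_{\bar\sigma}\langle Q^1_\Lambda\rangle_{\bar\sigma,0}\ge m_\beta^2-\delta-\zeta,\qquad\min_{\bar\sigma'}\langle Q^1_\Lambda\rangle_{\bar\sigma',0}\le\delta+\zeta.$$

For $d\le2$ the norm $|tv|$ is bounded in $L$, so the law of $g+tv$ has a density bounded in $L^2$ with respect to that of $g$. The second inequality thus also holds at $t$ with probability tending to one. Then (3.12) gives $m_\beta^2-2\delta\le3\zeta$, a contradiction. ∎

**Remark.** In Theorem 2.1 the condition $\beta>1$ enters through Lemma 3.2, and $d\ge3$ through Lemma 3.4. The bound on $M/R^d$ is needed in Lemmas 3.2 and 3.3.

## 4 Probabilistic estimates

We use a standard bound for matrices with independent rows [V, Theorem 4.6.1]. For $t\geq 0$, with probability at least $1-2e^{-t^2}$,

$$\zeta_x:=\big\|N^{-1}\xi_x^T\xi_x-I\big\|\le C\max(y,y^2),\qquad y=\sqrt{M/N}+t/\sqrt N.\tag{4.1}$$

For $M\le N$ this gives $\mathbb E\,e^{t_0N\kappa_x}\le e^{CN}$ with absolute constants $t_0$ and $C$. By Jensen's inequality,

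$$\mathbb E\,e^{tN\kappa_x}\le e^{CtN}\qquad\text{for }0\le t\le t_0.\tag{4.2}$$

**Proof of Lemma 3.2.** This is a rough form of the mean field estimates of [BGP1]. The bound on $\sum\kappa_x$ follows from (4.2) and independence.

Let $z\in\mathbb R^M$ with $|z|\le2$, and let $X=\xi_i\cdot z$. We first show that

$$\mathbb E(|X|-m_\beta)^2\ge cD(z)^2,\tag{4.3}$$

a version of the theorem of Friedgut, Kalai & Naor [FKN]. The variable $P=X^2-m_\beta^2$ is a polynomial of degree two in independent signs. Bonami's inequality $\|P\|_4\le3\|P\|_2$ [O, Chapter 9], followed by Hölder's inequality, gives

$$\|P\|_2\le9\|P\|_1\le27\,\big\||X|-m_\beta\big\|_2.$$

Put $y^2=|z|^2-\max_\nu z_\nu^2$. Then

$$\mathbb EP^2=(|z|^2-m_\beta^2)^2+2\Big(|z|^4-\sum_\nu z_\nu^4\Big)\ge m_\beta^2(|z|-m_\beta)^2+2|z|^2y^2,$$

while $D(z)\le\big||z|-m_\beta\big|+2y$. This proves (4.3) when $|z|\ge m_\beta/2$. Otherwise $y\le|z|\le m_\beta-|z|$, and (4.3) follows again.

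For $\beta>1$ the maxima $\pm m_\beta$ of $\psi$ are nondegenerate, and $\psi(t)\le p_\beta-c(|t|-m_\beta)^2$ for all $t$. Since $\mathbb EX^2=|z|^2$, (4.3) provides $a\in(0,\beta/4]$ with

$$\mathbb E\log(2\cosh\beta X)-\frac\beta2|z|^2\le p_\beta-aD(z)^2.\tag{4.4}$$

Let $0<\epsilon<1$, and let $\mathcal N$ be an $\epsilon$-net of the ball of radius 2 in $\mathbb R^M$, with $|\mathcal N|\le(5/\epsilon)^M$. Call the cell *regular* if $\zeta_x\le\epsilon$ and, for every $z\in\mathcal N$, the sum $\sum_{i\in x}\log\cosh(\beta\xi_i\cdot z)$ exceeds its mean by at most $\epsilon N$. The summands are independent and subgaussian, uniformly in $z$ and $M$. By (4.1) and a union bound, a cell is irregular with probability at most $e^{-c(\epsilon)N}$, once $M/N$ is small and $N$ is large.

In a regular cell $|m_x|\le2$. If $z\in\mathcal N$ is within $\epsilon$ of $m_x$, then

$$\tfrac12|m_x|^2\le m_x\cdot z-\tfrac12|z|^2+\epsilon,\qquad D(m_x)^2\le D(z)^2+7\epsilon.$$

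Moreover $\sum_{\sigma_x}e^{\beta Nm_x\cdot z}=\prod_{i\in x}2\cosh(\beta\xi_i\cdot z)$. By (4.4), the left side of (3.2) is at most $|\mathcal N|e^{N(p_\beta+C\epsilon)}$.

For (3.3) apply the Gibbs variational inequality to the product measure with means $m_\beta\,\xi_i\cdot\theta$. Its entropy is $N(p_\beta-\beta m_\beta^2/2)$. Under this measure $m_x$ has mean $m_\beta N^{-1}\xi_x^T\xi_x\theta$ and total variance at most $M/N$. So the mean of $|m_x|^2$ is at least $m_\beta^2$, and the mean of $|m_x-m_\beta\theta|^2$ is at most $\min(\zeta_x^2+M/N,\,4\kappa_x)$. Thus (3.3) holds with $\beta$ times this minimum in place of $\eta_x$.

In any cell (3.2) holds with $C\kappa_x$ in place of $\eta_x$. Choosing $\epsilon$ and then $M/N$ small, we conclude that

$$\eta_x\le\eta/2+C\kappa_x\mathbf 1_{x\text{ irregular}}.$$

By the Cauchy–Schwarz inequality and (4.2), there is a small $t>0$ such that $\mathbb E\exp\{tNC\kappa_x\mathbf 1_{x\text{ irregular}}\}\le2$. Cells are independent, so $\mathbb P[\sum_V\eta_x>\eta|V|]\le(2e^{-tN\eta/2})^{|V|}$. ∎

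**Proof of Lemma 3.3.** We have

$$\mathcal R_U=\frac12\sum_\nu{\sum}'E_{ij}\,\sigma_i\xi_i^\nu\,\sigma_j\xi_j^\nu+\frac\lambda2{\sum_{i\ne j}}'\sqrt{J_R(i-j)}\,g_{ij}\sigma_i\sigma_j.$$

Fix $\sigma$ and put $\alpha=M/R^d$. The first term is a quadratic form in independent signs. Since $|E_{ij}|\le CR^{-d}$, its matrix $A$ satisfies

$$\|A\|\le\omega,\qquad\|A\|_{HS}^2\le C\alpha n|U|,\qquad|\operatorname{tr}A|\le C\alpha n|U|.$$

By the Hanson–Wright inequality [RV], the form deviates from $\operatorname{tr}A$ by more than $t$ with probability at most $2\exp\{-c\min(t^2/\|A\|_{HS}^2,\,t/\|A\|)\}$. The second term is a centred Gaussian variable of variance at most $\lambda^2n|U|$. For $\alpha$ small compared with $\eta$, it follows that

$$\mathbb P\big[|\mathcal R_U|>\eta n|U|\big]\le4\exp\Big\{-cn|U|\min\Big(\frac{\eta^2}\alpha,\frac\eta\omega,\frac{\eta^2}{\lambda^2}\Big)\Big\}.$$

Only $(2K+1)^dn|U|$ spins are involved. A union bound over them finishes the proof when $\omega$, $\alpha$ and $\lambda$ are small. ∎

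The next lemma is the counterpart of the martingale estimate of [COP, Section 4]. Changing one $\xi_i$ can change the energy by an amount of order $\sqrt M$, so bounded differences would not give constants independent of $M$. We use instead Talagrand's inequality [T1]: if $f$ is convex and 1-Lipschitz on $\mathbb R^M$, then

$$\mathbb E\,e^{t(f(\xi_i)-\mathbb Ef(\xi_i))}\le e^{Ct^2}\qquad\text{for all real }t,\tag{4.5}$$

with an absolute constant $C$.

**Lemma 4.1.** *Let $M\le N$. There is $t_1>0$ such that, if $\Theta$ and $\Theta'$ agree outside a set $V$ of blocks, then for $|t|\le t_1$*

$$\mathbb E\,e^{t\,(F(\tau_\Theta\xi)-F(\tau_{\Theta'}\xi))}\le e^{Ct^2n|V|}.$$

*Proof.* Let $\Sigma_0$ be generated by $g$ and by the $\xi_i$ outside $V$. Given $\Sigma_0$, the arrays $\tau_\Theta\xi$ and $\tau_{\Theta'}\xi$ have the same law, so the two free energies have the same conditional mean. By the Cauchy–Schwarz inequality and the invariance of $\mathbb P$, it suffices to prove the bound for $F-\mathbb E[F|\Sigma_0]$.

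Enumerate the sites of $V$ as $i_1,i_2,\dots$, and let $\Sigma_l$ be generated by $\Sigma_0$ and $\xi_{i_1},\dots,\xi_{i_l}$. The Hamiltonian is affine in each $\xi_i$. So $F$ is convex in $\xi_i$, with Lipschitz constant at most $\beta A_i$, where

$$A_i=\max_\sigma\Big|\sum_{j\ne i}J_R(i-j)\sigma_j\xi_j\Big|$$

does not depend on $\xi_i$. Write $y\sim i$ if the cell $y$ lies in a block within distance $K$ of the block of $i$. Each such cell contributes at most $CR^{-d}N\sqrt{\kappa_y}$ to $A_i$. Hence

$$A_i^2\le Cq^{-d}\sum_{y\sim i}\kappa_y.$$

Split the rows of $\xi_y$ into those that are $\Sigma_l$-measurable and the others. Removing rows does not increase the operator norm, so $\mathbb E[\kappa_y|\Sigma_l]\le2\kappa_y+2\mathbb E\kappa_y\le C\kappa_y$. Setting $a_l=\mathbb E[A_{i_l}^2|\Sigma_{l-1}]$, we obtain

$$\sum_la_l\le CN\sum_{y\subset V^+}\kappa_y,\tag{4.6}$$

where $V^+$ is the $K$-neighbourhood of $V$.

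As a function of $\xi_{i_l}$, $\mathbb E[F|\Sigma_l]$ is convex with Lipschitz constant at most $\beta\sqrt{a_l}$. Applying (4.5) to each martingale difference in turn,

$$\mathbb E\exp\Big\{2t\big(F-\mathbb E[F|\Sigma_0]\big)-Ct^2\sum_la_l\Big\}\le1.$$

By the Cauchy–Schwarz inequality, (4.6) and (4.2), for small $|t|$,

$$\mathbb E\,e^{t(F-\mathbb E[F|\Sigma_0])}\le\Big(\mathbb E\,e^{Ct^2\sum_la_l}\Big)^{1/2}\le e^{C't^2n|V|}.\qquad∎$$

**Proof of Lemma 3.4.** We adapt the coarse graining of [FFS] to many labels. Fix $s$ and $(\mathcal C,\Theta)\in\mathcal G_s(B)$. The map $\Theta$ has at most $ds$ jumps. For $1\le2^h\le L/r$, divide the lattice of blocks into dyadic cubes of side $2^h$. On each cube let $\Theta_h$ be the most frequent value of $\Theta$, with ties broken by a fixed order. Thus $\Theta_0=\Theta$.

Let $V$ be such a cube, or the union of two adjacent ones, and let $I(V)$ be the number of jumps inside $V$. Join each ordered pair of blocks of $V$ by changing one coordinate after another. Each edge is used by at most $C2^h|V|$ pairs. Hence the proportion of pairs with different values is at most $C2^hI(V)/|V|$. If $p$ is the frequency of the most frequent value in $V$, this proportion is at least $1-p$. Therefore

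$$(1-p)\,|V|\le C2^hI(V).\tag{4.7}$$

Summing (4.7) over single cubes, at scales $h$ and $h+1$, gives

$$\big|\{\Theta_h\ne\Theta_{h+1}\}\big|\le C2^hs.\tag{4.8}$$

If two adjacent cubes carry different values of $\Theta_h$, then $p\le3/4$ on their union. By (4.7) the union contains at least $c2^{h(d-1)}$ jumps. So the number of such pairs of cubes is at most

$$s_h=C_2\,s\,2^{-h(d-1)}.$$

Let $\bar h$ be the first $h$ with $s_h<1$ or $2^h=L/r$. Then $\Theta_{\bar h}$ is constant, so $F(\tau_{\Theta_{\bar h}}\xi)=F(\xi)$, and

$$F(\tau_\Theta\xi)-F(\xi)=\sum_{h<\bar h}X_h,\qquad X_h=F(\tau_{\Theta_h}\xi)-F(\tau_{\Theta_{h+1}}\xi).\tag{4.9}$$

We now count the possible maps $\Theta_h$ for $h<\bar h$. There are $2M$ constant maps. Any other is determined by the list of adjacent cubes with different values, together with those values. Each listed pair contains a block of $\mathcal C$. Mark one such block per pair, and order the marks along the path of Lemma 2.5(ii). Repeating the last one if necessary, we may assume that there are $l=\lfloor s_h\rfloor$ marks.

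The increments of this sequence, starting from $B$, form a vector of $\mathbb Z^{dl}$ with $\ell^1$ norm at most $C_1s$. There are at most $(C(1+s/l))^{dl}$ such vectors. Each mark leaves at most $2d(2M)^2$ choices for the pair and its values. Since $s/l\le C2^{h(d-1)}$ and $d\ge3$, the number of possible pairs $(\Theta_h,\Theta_{h+1})$ is at most

$$\exp\big\{Cs\,2^{-2h}(h+\log2M)\big\}.\tag{4.10}$$

Choose $c_2$ with $c_2\sum_{h\ge0}2^{-h/8}=c_*$. Use (4.8) and Lemma 4.1 with $t=t_22^{-5h/4}$, where $t_2$ is a small constant. For each fixed pair,

$$\mathbb P\big[X_h>c_2ns2^{-h/8}\big]\le\exp\big\{-c_2t_2ns2^{-11h/8}+Ct_2^2ns2^{-3h/2}\big\}\le\exp\big\{-cns2^{-11h/8}\big\}.$$

Since $M\le n$, for large $R$ this exponent is at least twice the one in (4.10), uniformly in $h$ and $s$. Moreover $h<\bar h$ implies $2^{2h}\le C_2s$, so that $s2^{-11h/8}\ge cs^{5/16}$. By (4.9) and a union bound, the probability in Lemma 3.4 is at most

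$$\sum_{s\ge1}C\log(2s)\,e^{-cns^{5/16}}\le e^{-c'n}.\qquad∎$$

## References

[AW] M. Aizenman, J. Wehr: Rounding effects of quenched randomness on first-order phase transitions. *Comm. Math. Phys.* **130**, 489–528 (1990).

[BEN] A. Bovier, A. C. D. van Enter, B. Niederhauser: Stochastic symmetry-breaking in a Gaussian Hopfield model. *J. Stat. Phys.* **95**, 181–213 (1999).

[BGP1] A. Bovier, V. Gayrard, P. Picco: Gibbs states of the Hopfield model with extensively many patterns. *J. Stat. Phys.* **79**, 395–414 (1995).

[BGP2] A. Bovier, V. Gayrard, P. Picco: Large deviation principles for the Hopfield model and the Kac–Hopfield model. *Probab. Theory Related Fields* **101**, 511–546 (1995).

[BGP3] A. Bovier, V. Gayrard, P. Picco: Distribution of overlap profiles in the one-dimensional Kac–Hopfield model. *Comm. Math. Phys.* **186**, 323–379 (1997).

[BK] J. Bricmont, A. Kupiainen: Phase transition in the 3d random field Ising model. *Comm. Math. Phys.* **116**, 539–572 (1988).

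[BZ] A. Bovier, M. Zahradník: The low-temperature phase of Kac–Ising models. *J. Stat. Phys.* **87**, 311–332 (1997).

[C] S. Chatterjee: Absence of replica symmetry breaking in the random field Ising model. *Comm. Math. Phys.* **337**, 93–102 (2015).

[COP] M. Cassandro, E. Orlandi, P. Picco: Phase transition in the 1d random field Ising model with long range interaction. *Comm. Math. Phys.* **288**, 731–744 (2009).

[CP] M. Cassandro, E. Presutti: Phase transitions in Ising systems with long but finite range interactions. *Markov Process. Related Fields* **2**, 241–262 (1996).

[CZLZ] Y. Chen, J. Zhou, R. Liu, H.-J. Zhou: The stability of long-range order in disordered systems: a generalized Ding–Zhuang argument. arXiv:2507.11445 (2025).

[DZ] J. Ding, Z. Zhuang: Long range order for random field Ising and Potts models. *Comm. Pure Appl. Math.* **77**, 37–51 (2024).

[FFS] D. S. Fisher, J. Fröhlich, T. Spencer: The Ising model in a random magnetic field. *J. Stat. Phys.* **34**, 863–870 (1984).

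[FKN] E. Friedgut, G. Kalai, A. Naor: Boolean functions whose Fourier transform is concentrated on the first two levels. *Adv. Appl. Math.* **29**, 427–437 (2002).

[G] H.-O. Georgii: *Gibbs Measures and Phase Transitions.* Second edition, de Gruyter (2011).

[H] J. J. Hopfield: Neural networks and physical systems with emergent collective computational abilities. *Proc. Natl. Acad. Sci. USA* **79**, 2554–2558 (1982).

[IM] Y. Imry, S. Ma: Random-field instability of the ordered state of continuous symmetry. *Phys. Rev. Lett.* **35**, 1399–1401 (1975).

[K] C. Külske: Metastates in disordered mean-field models: random field and Hopfield models. *J. Stat. Phys.* **88**, 1257–1293 (1997).

[N] C. M. Newman: Memory capacity in neural network models: rigorous lower bounds. *Neural Networks* **1**, 223–238 (1988).

[NS1] C. M. Newman, D. L. Stein: Multiple states and thermodynamic limits in short-ranged Ising spin-glass models. *Phys. Rev. B* **46**, 973–982 (1992).

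[NS2] C. M. Newman, D. L. Stein: Spatial inhomogeneity and thermodynamic chaos. *Phys. Rev. Lett.* **76**, 4821–4824 (1996).

[O] R. O'Donnell: *Analysis of Boolean Functions.* Cambridge University Press (2014).

[PF1] L. A. Pastur, A. L. Figotin: Exactly soluble model of a spin glass. *Sov. J. Low Temp. Phys.* **3**, 378–383 (1977).

[PF2] L. A. Pastur, A. L. Figotin: Infinite range limit for a class of disordered spin systems. *Theor. Math. Phys.* **51**, 564–569 (1982).

[RV] M. Rudelson, R. Vershynin: Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* **18**, no. 82 (2013).

[S] H. Sompolinsky: Neural networks with nonlinear synapses and a static noise. *Phys. Rev. A* **34**, 2571–2574 (1986).

[T1] M. Talagrand: Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* **81**, 73–205 (1995).

[T2] M. Talagrand: Rigorous results for the Hopfield model with many patterns. *Probab. Theory Related Fields* **110**, 177–276 (1998).

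[V] R. Vershynin: *High-Dimensional Probability.* Cambridge University Press (2018).
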